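\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{hyp}{Main Hypotheses}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defn}{Definition}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\bS}{\mathbb S}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\UNil}{UNil}
\DeclareMathOperator{\tfib}{tfib}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\coker}{coker}

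\title[Rigidity beyond the gap hypothesis]{Equivariant rigidity beyond the gap hypothesis:\\ classification by Brunnian links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the locally flat cocompact manifold models of $E_\fin\G$ for a class of hyperbolic groups whose singular sets are too large to satisfy the gap hypothesis. Besides Cappell's $\UNil$-groups there is exactly one source of nonrigidity. Finite sets of singular components carry Brunnian links, and these links can be prescribed independently, orbit by orbit. For symmetries of odd order in the metastable range, rigidity holds if and only if a single stable homotopy group of spheres vanishes.
\end{abstract}
\maketitle

\section{Introduction}

\begin{defn}
Let $\G$ be a discrete group. A \emph{model} is a topological manifold $M$ with an effective, proper, cocompact $\G$-action, such that $M$ has the $\G$-homotopy type of $E_\fin\G$ and the fixed set of each finite subgroup is a locally flat submanifold. Let $\cS(\G)$ be the set of $\G$-homeomorphism classes of models. We write $M_{free}$ for the union of the free orbits and $M_{sing}$ for its complement.
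\end{defn}

All models are $\G$-homotopy equivalent, and the equivariant form of Borel's question asks whether $\cS(\G)$ is a point. Connolly, Davis and Khan \cite{CDK1,CDK2} answered it for discrete singular sets: $\cS(\G)$ is a sum of $\UNil$-groups. We consider $n$-dimensional models whose singular set has positive dimension $d$. Local flatness is then needed, as there may otherwise be a continuum of actions \cite{CLW}.

Surgery theory classifies the manifolds in an \emph{isovariant} homotopy type. It has been brought to bear on $\cS(\G)$ through the gap hypothesis $n\geq 2d+2$, under which Straus and Browder deform equivariant homotopy equivalences to isovariant ones; see \cite{Sch}, and \cite{KK} for Poincar\'e spaces. The rigidity theorem of Connolly--Ko\'zniewski \cite{CK} and the existence theorems of Davis--L\"uck \cite{DL} and Kremer \cite{Kr} all lie in this range. Outside it, linking of fixed sets can destroy rigidity, an idea explained by Weinberger \cite[Chapter~6]{W2}. Here we compute $\cS(\G)$ outside the gap range, down to codimension three.

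\begin{thm}[Main Result]\label{thm:main}
Let $\G$ satisfy Hypotheses (AC) below, and put $\varepsilon:=(-1)^{n-d}$. Wall realization and the tying of links define a bijection
\[
\bigoplus_{(\mathrm{mid})(\G)}\UNil_{n+\varepsilon}(\Z;\Z,\Z)\ \times\bigoplus_{I\in(\mathrm{adm})(\G)}\Br(I)\ \xrightarrow{\ \approx\ }\ \cS(\G).
\]
\end{thm}

The first sum runs over the conjugacy classes of maximal infinite dihedral subgroups. The second runs over the orbits of \emph{admissible} sets. These are the finite sets $I$ of at least two singular components such that the stabilizer $\G_I$ either is trivial or fixes a member of $I$. The term $\Br(I)$ is a pointed set of $\G_I$-equivariant Brunnian links, defined in Section~\ref{sec:links}, and $\bigoplus$ denotes finitely supported families. If $\G_I=1$, then $\Br(I)$ depends only on $n$, $d$ and $|I|$. It is then the homotopy-theoretic form of Haefliger's group of Brunnian links of $d$-spheres in $S^n$ \cite{Hae,Hab}, and it is computed by the same exact sequence (Proposition~\ref{prop:hae}).

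\begin{hyp}
Let $\G$ be a discrete group.
\begin{enumerate}
\item[(A)] There is a smooth model $X^n$ whose singular set is a nonempty disjoint union of connected $d$-manifolds $F_i$ $(i\in\cI)$, with constant isotropy group $P_i$ along $F_i$. Here $d\geq5$ and $c:=n-d\geq3$. Either $n\leq2d$, or else $n=2d+1$ and every $P_i$ has odd prime order.
\item[(B)] The normalizers $N_i:=N_\G(P_i)$ have pairwise finite intersections.
\item[(C)] $\G$ is word-hyperbolic and has a torsion-free normal subgroup whose quotient is cyclic of square-free order.
\end{enumerate}
\end{hyp}

\begin{rem}
We comment on the scope of the theorem.
\begin{itemize}
\item Let a group of prime order act isometrically on a closed negatively curved manifold, with fixed set of pure dimension $d$ in the range of (A). Then the lifts to the universal cover form a group satisfying (AC).
\item (AC) implies (B), by Lemma~\ref{lem:groups}.
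\item Our constructions do not alter $X$ near $X_{sing}$. So every model is locally linear and has the same normal structure as $X$.
\item We do not treat intersecting singular strata, components of unequal dimension, or codimension at most two. For $n\geq2d+4$ see Remark~\ref{rem:gap}.
\end{itemize}
\end{rem}

The new part of Theorem~\ref{thm:main} is the following statement, which needs neither hyperbolicity nor the Farrell--Jones Conjecture. Write $X_b$ for the result of tying the family of links $b$ into $X$.

\begin{thm}\label{thm:htpy}
Let $\G$ satisfy Hypotheses (AB). Every model is isovariantly homotopy equivalent to $X_b$ for exactly one $b\in\bigoplus\Br(I)$. Moreover, every isovariant self-map of $X_b$ is isovariantly homotopic to a homeomorphism.
\end{thm}

In the metastable range the answer is completely explicit.

\begin{cor}\label{cor:meta}
Let $\G$ satisfy Hypotheses (AC) and have no element of order two. If $3d\leq2n-5$, then
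\[
\cS(\G)\ \approx\ \bigoplus\pi^s_{2d+1-n},
\]
with one summand for each of the infinitely many orbits of unordered pairs of singular components. In particular, $\cS(\G)$ is a point if and only if the stable stem $\pi^s_{2d+1-n}$ is zero.
\end{cor}

Thus rigidity can return after the gap hypothesis has failed. An isometry of odd prime order of a closed hyperbolic $31$-manifold, with fixed set of pure dimension $d$, is rigid for $d=17$, but not for $d=15$ or $d=19$. Beyond the metastable range, pairwise linking no longer suffices.

\begin{cor}\label{cor:milnor}
Let $\G$ satisfy Hypotheses (AC), with $c\geq4$ and $n-3=r(c-2)$ for an integer $r\geq3$. Then each orbit of $r$-element sets with trivial stabilizer contributes a factor $\Z^{(r-2)!}$ to $\cS(\G)$.
\end{cor}

The argument runs as follows. Section~\ref{sec:free} identifies the free part of a model with a wedge of spheres. In Section~\ref{sec:links} we define spaces of Brunnian links and realize their points by manifolds. In Section~\ref{sec:tying} we insert these manifolds into $X$, by a high-dimensional version of infection by string links \cite{CFT}. Section~\ref{sec:main} is the heart of the paper. For a given model $M$, we apply obstruction theory to the problem of finding $b$ and an isovariant map $X_b\to M$ \emph{simultaneously}. The resulting obstruction complexes are acyclic, which proves Theorem~\ref{thm:htpy}. Section~\ref{sec:surgery} deduces Theorem~\ref{thm:main} by stratified surgery. The corollaries are proved in Section~\ref{sec:calc}, and Section~\ref{sec:ex} gives examples.

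\section{The free part of a model}\label{sec:free}

Hypothesis (A) is in force throughout. Limits, fibers and fixed points $(-)^{hH}$ are homotopical. We write $\tau_t$ for a functorial $t$-th Postnikov section. Twists by the orientation character of $X$ are left implicit.

\begin{lem}\label{lem:groups}
Each nontrivial finite subgroup of $\G$ lies in exactly one $P_i$, and each finite subgroup of $N_i$ lies in $P_i$. Hypothesis (B) implies $N_i\cap N_j=1$ for $i\neq j$. Hypothesis (C) implies (B).
\end{lem}

\begin{proof}
The fixed set of a nontrivial finite subgroup $Q$ is contractible and is a union of components $F_i$, so it is one of them. If $Q\subset N_i$, then $QP_i$ is finite, hence equal to $P_i$. This proves the first three claims.

Assume (C), and suppose $N_i\cap N_j$ is infinite. Then some element $\gamma$ of infinite order centralizes $P_i$ and $P_j$. The centralizer of $\gamma$ is finite-by-cyclic, so $P_i$ and $P_j$ generate a finite group. Hence $i=j$.
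\end{proof}

From now on assume (B). A finite set $I\subset\cI$ with $|I|\geq2$ has finite stabilizer $H=\G_I$. If $H=1$, put $I_0:=\varnothing$. Otherwise $H$ lies in a unique $P_{i_0}$ and acts freely on $\cI-\{i_0\}$; put $I_0:=\{i_0\}$. So $I$ is admissible exactly when $I_0\subset I$, and then $|I-I_0|\geq2$. Moreover,
\begin{equation}\label{eq:belongs}
\parbox{0.8\textwidth}{each finite $K\subset\cI$ with $|K|\geq2$ satisfies $I-I_0\subset K\subset I$ for exactly one admissible set $I$.}
\end{equation}

Let $M$ be a model. A $\G$-homotopy equivalence $X\to M$ is proper and restricts to proper homotopy equivalences of fixed sets. So $\dim M=n$. For $1\neq Q\subset P_i$, both $M^{P_i}$ and $M^Q$ are connected $d$-manifolds, and the first is closed in the second, so they are equal. Thus $M_{sing}=\bigsqcup_iM^{P_i}$.

Put $U:=M_{free}$. Let $L_i$ be the homotopy link of $M^{P_i}$, the space of paths that start in $M^{P_i}$ and lie in $U$ afterwards. Evaluation at the starting point is a fibration with fiber homotopy equivalent to $S^{c-1}$ \cite{Fa}, so $L_i\simeq S^{c-1}$. Evaluation at the endpoint gives the \emph{meridian} $L_i\to U$. By general position and Alexander duality, $U$ is simply connected and its reduced homology is free on the meridians. Hence
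\[
U\ \simeq\ \bigvee_{i\in\cI}S^{c-1}.
\]
For finite $K\subset\cI$, let $A^t_K$ consist of the elements of $\pi_t(\bigvee_KS^{c-1})$ that vanish when any one sphere is collapsed. In particular $A^t_\varnothing=0$. The collapses are commuting idempotents, so
\begin{equation}\label{eq:cross}
\pi_tU=\bigoplus_KA^t_K,\qquad \pi_tL_i=A^t_{\{i\}}.
\end{equation}
The group $\G$ permutes the meridians up to sign, so it permutes these summands.

Let $Y\subset X$ be the complement of an open invariant tubular neighborhood of $X_{sing}$. Let $\partial_iY$ be the boundary component around $F_i$, and let $\mu_i$ be the class of a fiber sphere in it.

\begin{lem}\label{lem:g0}
There is a $\G$-map $g^0:Y\to\tau_{c-1}U$ taking each $\mu_i$ to a generator $\mu_i'$ of $H_{c-1}(L_i)$.
\end{lem}

\begin{proof}
By duality, $C_*(Y)\simeq C_c^{n-*}(X,X_{sing})$ and $C_*(U)\simeq C_c^{n-*}(M,M_{sing})$, where the subscript denotes compact supports. The proper $\G$-homotopy equivalence of pairs therefore gives an equivalence $C_*(Y)\simeq C_*(U)$ of complexes of $\Z\G$-modules. With compatible orientations it is the identity on $H_0$, and it matches the meridians. The first $k$-invariant of a $(c-2)$-connected $\G$-space, which lies in $H^c(\G;H_{c-1})$, is the first $k$-invariant of its chain complex. So the $k$-invariants of $Y$ and $U$ correspond, and $g^0$ exists.
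\end{proof}

\section{Brunnian links}\label{sec:links}

Fix an admissible set $I$, with stabilizer $H$. If $H\neq1$, let it act on $D^c$ by the normal representation of $F_{i_0}$, which is free away from $0$. Let it act trivially on $D^d$. Choose small disjoint round discs $B_i\subset\Int D^c$ for $i\in I$, with $hB_i=B_{hi}$. Choose a point $*\in\partial D^d$. For $I_0\subset J\subset I$, put
\begin{align*}
\Delta_J&:=D^c-\bigcup_{j\in J}\Int B_j, & W_J&:=(*\times\Delta_J)\cup\bigcup_{j\in J}(D^d\times\partial B_j),\\
V_J&:=D^d\times\Delta_J, & O_J&:=\partial V_J-W_J .
\end{align*}
So $V_J$ is the exterior of a trivial link of $d$-discs in $D^n$. The projection $\pr:V_J\to\Delta_J$ restricts to homotopy equivalences on $W_J$ and on $O_J$, and $\Delta_J\simeq\bigvee_JS^{c-1}$.

In codimension at least three, every link of discs has an exterior homotopy equivalent to $\Delta_J$. The link is recorded by the way the boundary maps into it. Accordingly, define
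\[
R_J:=\{\rho:\partial V_J\to\Delta_J\mid \rho=\pr\text{ on }W_J\},
\]
with base point $\pr$. If $J'\subset J$, then $O_J\subset O_{J'}$. Define $R_J\to R_{J'}$ by keeping $\rho$ on $O_J$ and using $\pr$ elsewhere. This gives a strictly commutative cube of pointed spaces on which $H$ acts.

\begin{defn}
The \emph{space of Brunnian links} on $I$ is $\cB_I:=(\tfib_JR_J)^{hH}$. Here $\tfib_J R_J$ is the total fiber of the cube, that is, the fiber of $R_I\to\lim_{I_0\subset J\subsetneq I}R_J$. Put $\Br(I):=\pi_0\cB_I$.
\end{defn}

As $H$ acts freely on $\partial V_I$, we have $R_I^{hH}\simeq R_I^H$. So a point of $\cB_I$ determines an $H$-map $\rho\in R_I$, up to contractible choice. Since $\rho$ restricts to a homotopy equivalence on $W_I$, the composite
\begin{equation}\label{eq:dual}
H^{n-1-*}(\Delta_I)\xrightarrow{\ \rho^*\ }H^{n-1-*}(\partial V_I)\cong H_*(\partial V_I)\longrightarrow H_*(\partial V_I,O_I)\cong H^{n-1-*}(W_I)
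\end{equation}
is an isomorphism. Sliding along $\partial D^d$ deforms $O_I$ into $W_I$, so $\rho|O_I$ is also a homotopy equivalence.

\begin{prop}\label{prop:realize}
Let $b\in\cB_I$ have underlying map $\rho$.
\begin{enumerate}
\item There are a compact free $H$-manifold $V_b$ with boundary $\partial V_I$ and an $H$-homotopy equivalence $V_b\to\Delta_I$ extending $\rho$.
\item The self-equivalence of $V_b$ determined by a loop in $\cB_I$ at $b$ is $H$-homotopic rel boundary to a homeomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
We have $H_{*+1}(\Cyl\rho,\partial V_I)\cong H_*(\partial V_I,O_I)$. So \eqref{eq:dual} says that $(\Cyl\rho,\partial V_I)/H$ is a Poincar\'e pair. We use Ranicki's structure groups $\bS_m$ \cite[\S\S17--18 and Appendix~A]{Ra}. A finite Poincar\'e pair of dimension $n\geq6$ with manifold boundary is a manifold rel boundary if and only if its total surgery obstruction in $\bS_n$ vanishes. Structures rel boundary on a manifold are classified by $\bS_{n+1}$. Both invariants are natural for finite covers and for gluing on manifolds.

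We claim that the map
\begin{equation}\label{eq:detect}
\bS_m(\Delta_I/H)\longrightarrow\bS_m(\Delta_{I_0}/H)\oplus\bigoplus_{i\in I-I_0}\bS_m(\Delta_{I_0\cup\{i\}})
\end{equation}
is injective. Its first component is induced by inclusion, and the others by transfer followed by inclusion. The map $\Delta_I/H\to\Delta_{I_0}/H$ is an isomorphism on $\pi_1$ and has a homotopy section. By the algebraic surgery sequence, the kernel of the first component is the sum of one copy of $\widetilde H_{m-1}(S^{c-1};\mathbf L\langle1\rangle)$ for each $H$-orbit in $I-I_0$. These orbits are free, so transfer maps each copy diagonally to the copies belonging to the members of the orbit. This proves the claim.

Gluing the handles $D^d\times B_i$, for $i\notin J$, to $\Cyl\rho$ yields the mapping cylinder of the image of $\rho$ in $R_J$, up to natural homotopy equivalence rel boundary. For $J\subsetneq I$ the point $b$ provides a homotopy from this image to $\pr$, which is equivariant for $J=I_0$. All the sets $J$ occurring in \eqref{eq:detect} are proper subsets of $I$. So the total surgery obstruction lies in the kernel of \eqref{eq:detect}, and (1) follows.

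In (2), for the same reason, the self-equivalence becomes homotopic to the identity rel boundary after each of these gluings. Taking $J=I_0$ shows that it is simple. Now apply \eqref{eq:detect} with $m=n+1$ and the simple decoration.
\end{proof}

\section{Tying links into a model}\label{sec:tying}

Choose one admissible set in each $\G$-orbit. The letter $\Omega$ will denote a finite collection of these representatives. We next embed each $V_I$ in $\Int Y$. Given such embeddings, write
\[
V:=\bigsqcup_{I\in\Omega}\G\times_{\G_I}V_I\subset Y,\qquad Z=Z_\Omega:=Y-\Int V,
\]
and define $\Delta$ and $O$ in the same way as $V$. Thus $\partial Z=\partial Y\sqcup\partial V$.

\begin{lem}\label{lem:embed}
There are pairwise disjoint $\G$-embeddings $\G\times_{\G_I}V_I\to\Int Y$ with the following property. For every $\Omega$, every $I\in\Omega$ and every $i\in I$, the sphere $*\times\partial B_i$ is homologous in $Z_\Omega$ to $\pm\mu_i$.
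\end{lem}

\begin{proof}
We place the $V_I$ one at a time. Put $H=\G_I$. Equivariantly, $V_I$ is a boundary connected sum of copies of $S^{c-1}\times D^{d+1}$, one for each $i\in I$.

For one $i$ in each $H$-orbit, choose a small disc in $F_i$ over which the collar of $\partial Y$ is still unused. Over it, the collar contains a $P_i$-invariant \emph{block} $S^{c-1}\times D^{d+1}$, with $P_i$ acting on the first factor. Embed the $i$-th summand in this block by
\[
(x,v)\longmapsto(x,\phi(x)+\delta v).
\]
Here $\delta$ is small, $\phi$ is invariant under the stabilizer $H_i$ of $i$, and $\phi(gx)\neq\phi(x)$ for all $x$ and all $g\in P_i-H_i$. A generic $H_i$-invariant $\phi$ has this property, because $c-1<d+1$. After reflecting $D^{d+1}$ where needed to match orientations, join the summands by $1$-handles in general position. Take the discs and handles thin enough to leave room for the next step.

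If $n\leq2d$, then $H_*(Y,Z)\cong H_*(V,\partial V)$ vanishes in degrees at most $c$. So $H_{c-1}(Z)=H_{c-1}(Y)$, and we are done.

Let $n=2d+1$. A class in $H_{c-1}(Z)$ is determined by its linking numbers in $X$ with the $F_j$ and with the core spheres of $V$. So we need all linking numbers among the core spheres and their push-offs to vanish. Different blocks lie in disjoint balls of $X$. A graph does not link its own translate in the $D^{d+1}$ direction. There remain the linking numbers between a graph $\Sigma$ and its images $g\Sigma$ with $1\neq g\in P_i$, in the case $H_i=1$. Since $g^2\neq1$, a crossing change in the quotient of the block alters the linking number of $\Sigma$ and $g\Sigma$ by $\pm1$, with either sign available. It affects no other $P_i$-orbit of pairs, and it moves each single lift by an isotopy. Finitely many crossing changes therefore remove these linking numbers.
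\end{proof}

Fix such embeddings. Let $\cE\subset H_*(Z)$ be spanned by the class of a point and the $\mu_i$.

\begin{lem}\label{lem:homology}
If $\Lambda\subset H_*(\partial V)$ is any complement to $H_*(O)$, then $H_*(Z)=\cE\oplus\Lambda$.
\end{lem}

\begin{proof}
The subgroup $\cE$ maps isomorphically to $H_*(Y)$. By excision, the kernel of $H_*(Z)\to H_*(Y)$ is the isomorphic image of the kernel of $H_*(\partial V)\to H_*(V)$. The latter kernel is a complement to $H_*(O)$. By Lemma~\ref{lem:embed}, $H_*(O)$ maps into $\cE$. So $H_*(\partial V)/H_*(O)\to H_*(Z)/\cE$ is an isomorphism.
\end{proof}

For each element of $\Br(I)$ fix a manifold as in Proposition~\ref{prop:realize}, taking $V_I$ for the base point. Given $b=(b_I)$ supported in $\Omega$, replace each $\G\times_{\G_I}V_I$ by $\G\times_{\G_I}V_{b_I}$. This changes $Y\subset X$ into $Y_b\subset X_b$. By van Kampen's theorem, $Y_b$ is simply connected. Lemma~\ref{lem:homology}, with $\Lambda=\ker\rho_*$, shows that $H_*(Y_b)=\cE$. Filling in the tubular neighborhoods kills the $\mu_i$, so $X_b$ is contractible. Its singular set is that of $X$. Hence $X_b$ is a model.

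The next lemma shows that the degree on meridians is forced. We keep the notation of Lemma~\ref{lem:g0}.

\begin{lem}\label{lem:degree}
Let $g:Z\to\tau_{c-1}U$ be a $\G$-map with $g_*\mu_i=m_i\mu_i'$ for all $i$. Then all $m_i=1$.
\end{lem}

\begin{proof}
The difference $g-g^0$ is a class in $H^{c-1}(Z/\G;\pi_{c-1}U)$. The summand of $\pi_{c-1}U$ generated by $\mu_i'$ is induced from a rank one module of $N_i$, and $Z/\G$ is compact. So the corresponding component of $g-g^0$ is a compactly supported class on $Z/N_i$, with twisted integer coefficients. Its value on $\mu_i$ is $m_i-1$.

Its Lefschetz dual is a compact $(d+1)$-chain with boundary in $\partial Z/N_i$, twisted by the orientation character $w$ of $F_i$. The boundary therefore represents zero in $H_d(N_i;\Q^w)=\Q\cdot[F_i/N_i]$. The part lying on $\partial_iY/N_i$ represents $\pm(m_i-1)/|P_i|$ times the generator. Every other component of $\partial Z$ has finite stabilizer in $N_i$, and so contributes zero. Hence $m_i=1$.
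\end{proof}

\section{From equivariance to links}\label{sec:main}

Fix a model $M$. Let $\cF_\Omega$ be the space whose points consist of
\begin{itemize}
\item a point $b\in\prod_{I\in\Omega}\cB_I$, with underlying $\G$-map $\rho:\partial V\to\Delta$;
\item $\G$-maps $g:Z\to U$, $e:\Delta\to U$ and $s:\partial Y\to\bigsqcup L_i$, with $s(\partial_iY)\subset L_i$;
\item $\G$-homotopies $g|\partial Y\simeq s$ and $g|\partial V\simeq e\rho$ in $U$.
\end{itemize}

The fiber of $\cF_\Omega\to\prod\cB_I$ over $b$ is equivalent to the space of isovariant maps $X_b\to M$. Indeed, $g$ and $e$, with the second homotopy, amount to a $\G$-map $Y_b\to U$. An isovariant map consists of such a map, a map $s$ recording the images of the radii of the tubular neighborhood, and a map $X_{sing}\to M_{sing}$. They must be compatible with evaluation at the two ends of a path. These evaluations are fibrations, also on orbit spaces \cite[Corollary~1.6]{Q}, so it is equivalent to require compatibility up to specified homotopies. Finally, the spaces of $N_i$-maps from $F_i$ and from $\partial_iY$ to $M^{P_i}$ are contractible, so the map of singular sets can be forgotten.

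For $\Omega\subset\Omega'$, this identifies $\cF_\Omega$ with the fiber of $\cF_{\Omega'}$ over the base point of the new factors. We obtain maps $\cF_\Omega\to\cF_{\Omega'}$.

\begin{prop}\label{prop:contractible}
The homotopy colimit of the spaces $\cF_\Omega$ is weakly contractible.
\end{prop}

We first recall the form of obstruction theory that we use. For a simply connected space $T$, the map $\tau_tT\to\tau_{t-1}T$ is a principal $K(\pi_tT,t)$-bundle, functorially in $T$. So the lifts of a map $S\to\tau_{t-1}T$ are the nullhomotopies of a $(t+1)$-cocycle in $C^*(S;\pi_tT)$. Call a cochain complex $\cK$ with a $(t+1)$-cocycle a \emph{linear problem}, and call the nullhomotopies its \emph{solutions}. Solutions exist when the class in $H^{t+1}(\cK)$ vanishes, and then the $j$-th homotopy group of the solution space is $H^{t-j}(\cK)$. A limit of linear problems is a linear problem, and passing to solution spaces preserves limits.

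\begin{proof}
Define $\cF^t_\Omega$ like $\cF_\Omega$, but apply $\tau_t$ to $U$, to the $L_i$, and to the targets $\Delta_J$ in the spaces $R_J$. The composite $e\rho$ still makes sense, since $e$ factors essentially uniquely through $\tau_t\Delta$. Then $\cF_\Omega=\lim_t\cF^t_\Omega$, and $\cF_\Omega^{c-2}$ is contractible. We study the fiber of $\cF^t_\Omega\to\cF^{t-1}_\Omega$ over a given point. Write $A:=\pi_tU$ and $A_K:=A_K^t$.

\smallskip\noindent\emph{Step 1: the linear problem, for $t\geq c$.}
As $\Delta/\G$ has the homotopy type of a $(c-1)$-complex, the given map $e$ has a lift $e^0$ to $\tau_tU$. The other lifts are $e^0+x$, for $\G$-maps $x:\Delta\to K(A,t)$. Since $t>c-1$, each $x$ factors essentially uniquely through $\tau_{t-1}\Delta$. So, for a lift $\tilde\rho$ of the given $\rho:\partial V\to\tau_{t-1}\Delta$, we have
\begin{equation}\label{eq:affine}
(e^0+x)\tilde\rho=e^0\tilde\rho+\rho^*x .
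\end{equation}
This expression is affine in the unknowns $(x,\tilde\rho)$. Hence the fiber is the solution space of a linear problem. Its complex $\cK_\Omega$ is the fiber of
\[
C^*_\G(Z;A)\oplus C^*_\G(\partial Y;A_\partial)\oplus C^*_\G(\Delta;A)\oplus\bigoplus_{I\in\Omega}T_I\longrightarrow C^*_\G(\partial Z;A).
\]
The four summands correspond to $g$, $s$, $x$ and $b$. Here $C_\G^*$ denotes equivariant cochains, $A_\partial$ equals $A_{\{i\}}$ on $\partial_iY$, and
\[
T_I:=\big(\tfib_J\,C^*(\partial V_J,W_J;\pi_t\Delta_J)\big)^{h\G_I}.
\]
The map is $\rho^*$ on the third summand, and on $T_I$ it is induced by $e^0$.

We have $e\simeq g|(*\times\Delta)$. So, by Lemmas~\ref{lem:embed} and~\ref{lem:degree}, $e^0$ takes $\partial B_i$ to $\pm\mu_i'$. It therefore identifies $\pi_t\Delta_I$ with the part $\bigoplus_{K\subset I}A_K$ of \eqref{eq:cross}.

\smallskip\noindent\emph{Step 2: duality.}
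Poincar\'e duality identifies $C^*(\partial V_J,W_J)$ with $C_{n-1-*}(O_J)$. It takes the maps of the cube, which are extensions by zero, to those induced by the inclusions $O_J\subset O_{J'}$. Put
\[
Q_I:=\tfib_J\big(C_*(O_J)\otimes\pi_t\Delta_J\big).
\]
The stabilizer of $J$ in $\G_I$ acts freely on the finite complex $\Delta_J\simeq O_J$, because $I_0\subset J$. So $Q_I$ has vanishing Tate cohomology, and the norm map identifies its homotopy orbits with its homotopy fixed points. Thus
\begin{equation}\label{eq:T}
H^k(T_I)\cong H_{n-1-k}\big((Q_I)_{h\G_I}\big).
\end{equation}
Apply duality also in the compact manifold $Z/\G$. We obtain
\begin{equation}\label{eq:K}
H^k(\cK_\Omega)\cong H_{n-k}\big((\cone\theta_\Omega)_{h\G}\big),
\end{equation}
where $\theta_\Omega$ is the map of complexes of $\Z\G$-modules
\[
\bigoplus_{i\in\cI}C_*(\partial_iY)\otimes A_{\{i\}}\ \oplus\bigoplus_{I\in\G\Omega}\Big(C^{n-1-*}(\Delta_I)\otimes A\ \oplus\ Q_I\Big)\longrightarrow C_*(Z)\otimes A .
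\]

\smallskip\noindent\emph{Step 3: the homology of the cone.}
All the spaces involved have free homology. The argument for \eqref{eq:dual} applies to the truncated map $\rho$. It shows that the groups $H^{n-1-*}(\Delta_I)$ map isomorphically onto a complement to $H_*(O)$ in $H_*(\partial V)$. By Lemma~\ref{lem:homology}, the middle summands therefore inject into $H_*(Z)\otimes A$, with cokernel $\cE\otimes A$. Sort this cokernel by the set of components involved:
\[
\cE\otimes A=\bigoplus_{K\neq\varnothing}D_K,\qquad D_K:=A_K\ \oplus\ \bigoplus_{i\in K}\mu_i\otimes\big(A_K\oplus A_{K-\{i\}}\big).
\]
The first term of $D_K$ has degree $0$, and the others have degree $c-1$.

The homology of $C_*(\partial_iY)\otimes A_{\{i\}}$ maps isomorphically to $D_{\{i\}}$. The homology of $C_*(O_J)\otimes\pi_t\Delta_J$ is $\bigoplus_{K\subset J}D_K$, and the maps of the cube are the projections. So $H_*(Q_I)$ maps isomorphically to
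\begin{equation}\label{eq:Q}
\bigoplus_{I-I_0\subset K\subset I}D_K .
\end{equation}
By \eqref{eq:belongs}, no $D_K$ is reached twice, and every $D_K$ is reached once $\Omega$ is large enough. So $\theta_\Omega$ is injective on homology, and $H_*(\cone\theta_\Omega)$ is the sum of the $D_K$ not yet reached.

Now enlarge $\Omega$ to $\Omega'$. On the new handlebodies $\rho=\pr$, so by Mayer--Vietoris their middle summands recombine with $C_*(Z_{\Omega'})\otimes A$ to give $C_*(Z_\Omega)\otimes A$. Thus $\cone\theta_{\Omega'}$ is obtained from $\cone\theta_\Omega$ by coning off the new complexes $Q_I$. The colimit of the cones is therefore acyclic. Homotopy orbits commute with colimits, so \eqref{eq:K} gives
\[
\operatorname*{colim}_\Omega H^*(\cK_\Omega)=0 .
\]
Hence the colimit of the solution spaces is nonempty and weakly contractible.

\smallskip\noindent\emph{Step 4: the stage $t=c-1$.}
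Take $e^0:=g^0|(*\times\Delta)$. Consider the linear problem obtained by using $e^0\tilde\rho+\pr^*x$ in place of $(e^0+x)\tilde\rho$. Steps 2 and 3 apply to it with $\rho^*=\pr^*$, so the colimit of its solution spaces is weakly contractible.

In a solution of this problem, and likewise at a point of $\cF^{c-1}_\Omega$, we have $e^0+x\simeq g|(*\times\Delta)$. In both cases Lemmas~\ref{lem:embed} and~\ref{lem:degree} show that $x$ vanishes on $H_{c-1}(\Delta)$. The space of such $x$ is equivalent to the space of locally constant maps, and for locally constant $x$ the two expressions agree. So the solution space is equivalent to $\cF_\Omega^{c-1}$.

\smallskip\noindent\emph{Step 5: passage to the limit.}
Filtered colimits commute with fibers. By induction on $t$, the colimit of the $\cF^t_\Omega$ is weakly contractible for every $t$. By \eqref{eq:K} and Step 3, $H^k(\cK_\Omega)=0$ for $k>n$. So for $t\geq n$ the fibers of $\cF_\Omega^t\to\cF_\Omega^{t-1}$ are $(t-n-1)$-connected, for every $\Omega$. The connectivity of $\cF_\Omega\to\cF_\Omega^t$ therefore tends to infinity uniformly in $\Omega$, and the proposition follows.
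\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:htpy}]
By Lemma~\ref{lem:degree}, an isovariant map $X_b\to M$ is a homology isomorphism on the free parts and on the homotopy links, all of which are simply connected. So it induces homotopy equivalences on the strata and homotopy links of the orbit spaces. Such a map is an isovariant homotopy equivalence \cite[Lemma~2.4]{Q}, \cite{Mi}.

By Proposition~\ref{prop:contractible}, some $\cF_\Omega$ is nonempty. So $M$ is isovariantly homotopy equivalent to some $X_b$. If it is also equivalent to $X_{b'}$, then the two resulting points are joined by a path in some $\cF_\Omega$. Projecting the path to $\prod\cB_I$ shows that $b=b'$.

Finally, take $M=X_b$ and let $h$ be an isovariant self-map. A path from $(b,\mathrm{id})$ to $(b,h)$ projects to a loop in $\prod\cB_I$. So $h$ is isovariantly homotopic to the monodromy of such a loop. The monodromy is the identity outside the manifolds $V_{b_I}$ and their translates. By Proposition~\ref{prop:realize}(2), it is isovariantly homotopic to a homeomorphism.
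\end{proof}

\begin{rem}\label{rem:gap}
Suppose instead that $n\geq2d+4$, and take $\Omega=\varnothing$. For $|K|\geq2$, the group $D_K$ is zero in degree $m$ unless $m+t\geq2c-3$, and $2c-3>n$. So $H^t(\cK_\varnothing)=H^{t+1}(\cK_\varnothing)=0$ for all $t$, and there is exactly one isovariant homotopy class of maps $X\to M$. For $d=0$ and $n\geq4$, this is the passage from equivariance to isovariance in \cite{CDK2}.
\end{rem}

\section{Calculation of the isovariant structure sets}\label{sec:surgery}

Assume (AC). Let $\cS^{iso}(M)$ be the set of isovariant homotopy equivalences from models to $M$, up to isovariant homotopy and $\G$-homeomorphism of the domain. Its calculation follows known lines \cite{W1,CDK2}. We use stratified surgery in the following form.

\begin{thm}[Weinberger {\cite[Chapters 6, 13, 14]{W1}}; see also \cite{HW,CWY}]\label{thm:W}
Let $M$ be a model. Suppose that the torsion-free groups $N_i/P_i$ satisfy the Farrell--Jones Conjecture in $K$- and $L$-theory, and that $H_q^\G(E_\all\G,E_\fin\G;\mathbf K_\Z)=0$ for $q\leq1$. Then there is an injection
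\[
\cS^{iso}(M)\longrightarrow H^\G_{n+1}(E_\all\G,E_\fin\G;\mathbf L_\Z^{-\infty})
\]
whose composite with Wall realization $L^s_{n+1}(\Z\G)\to\cS^{iso}(M)$ is the natural map.
\end{thm}

The first hypothesis makes the singular stratum rigid, so that $\cS^{iso}(M)$ equals the structure set relative to $M_{sing}$. The second says that the topological Whitehead groups vanish, so that this set equals its stable version. The stable version is computed by the assembly map, apart from the resolution obstruction.

\begin{lem}\label{lem:unil}
For every model $M$, Wall realization is a bijection
\[
\bigoplus_{(\mathrm{mid})(\G)}\UNil_{n+\varepsilon}(\Z;\Z,\Z)\longrightarrow\cS^{iso}(M).
\]
\end{lem}

\begin{proof}
The groups $\G$ and $N_i/P_i$ are hyperbolic, so they satisfy the Farrell--Jones Conjecture \cite{BLR,BL}. In $\G$, each infinite virtually cyclic subgroup lies in a unique maximal one, which is its own normalizer. By \cite[Corollary~2.8]{LW}, each relative group in Theorem~\ref{thm:W} is the sum of the corresponding groups for representatives $E$ of the conjugacy classes of maximal infinite virtually cyclic subgroups.

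Let $Q$ be the maximal finite normal subgroup of $E$. If $Q=1$, then $E$ is infinite cyclic or infinite dihedral. Otherwise $Q\subset P_i$ and $E\subset N_i$ for some $i$. By Lemma~\ref{lem:groups}, all torsion of $E$ lies in the normal subgroup $E\cap P_i$, so $E/Q\cong\Z$. Since $Q$ embeds in an abelian quotient of $\G$, it is central in $E$. Thus $E\cong Q\times\Z$, with $Q$ cyclic of square-free order.

For $Q\times\Z$, the relative $K$-group is $NK_q(\Z Q)^2$, which vanishes for $q\leq1$ \cite{Ba,Har}. The relative $L^{-\infty}$-group vanishes by the Shaneson--Ranicki splitting. For $D_\infty$, the relative $K$-groups vanish because $\Z$ is regular. The relative $L$-group is Cappell's summand of $L^s_{n+1}(\Z D_\infty)$; see \cite{Cap} and \cite[\S4]{CDK1}. Every involution has orientation character $\varepsilon=(-1)^c$, so this summand is
\[
\UNil_{n+1}(\Z;\Z^\varepsilon,\Z^\varepsilon)\cong\UNil_{n+\varepsilon}(\Z;\Z,\Z).
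\]
Thus Theorem~\ref{thm:W} applies, and our map followed by its injection is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $(u,b)$, apply Wall realization of $u$ to $Y_b/\G$ rel boundary. This gives a model $X_{u,b}$ with an isovariant homotopy equivalence $f_u:X_{u,b}\to X_b$. By Theorem~\ref{thm:htpy} and Lemma~\ref{lem:unil}, every model is $\G$-homeomorphic to some $X_{u,b}$.

Let $\varphi:X_{u,b}\to X_{u',b'}$ be a $\G$-homeomorphism. By Theorem~\ref{thm:htpy}, $b=b'$, and $f_{u'}\varphi$ is isovariantly homotopic to $hf_u$ for some $\G$-homeomorphism $h$ of $X_b$. Now $h$ induces the identity on $\G$, and it preserves orientation because it is properly homotopic to the identity. Composing the normal cobordism that defines $f_u$ with $h$ gives a normal cobordism from a homeomorphism to $hf_u$, again with obstruction $u$. So $[f_{u'}]=[hf_u]=[f_u]$ in $\cS^{iso}(X_b)$. By Lemma~\ref{lem:unil}, $u=u'$.
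\end{proof}

\section{Calculation of the link sets}\label{sec:calc}

Let $\iota_i$ be the inclusion of the $i$-th sphere in $\bigvee_IS^{c-1}$. Whitehead products define
\[
w_t:\bigoplus_{i\in I}\big(A^t_I\oplus A^t_{I-\{i\}}\big)\longrightarrow A_I^{t+c-2},\qquad(\lambda_i)\longmapsto\sum_i[\lambda_i,\iota_i].
\]
The next statement is Haefliger's exact sequence for Brunnian links \cite{Hae}, \cite[\S2.1]{CFS}, in our setting.

\begin{prop}\label{prop:hae}
If $\G_I=1$, there is a surjection $\Br(I)\to\ker w_d$ whose fibers are torsors under $\coker w_{d+1}$.
\end{prop}

\begin{proof}
Join the $\partial B_i$ to $\partial D^c$ by disjoint arcs $\alpha_i$ in $\Delta_I$. The manifold $\partial V_J$ is a connected sum of copies of $S^d\times S^{c-1}$, with longitudes $\partial(D^d\times\alpha_i)$ for $i\in J$. It is built from $W_J$ by attaching these $d$-cells trivially and then one $(n-1)$-cell. With suitable orientations, the last cell is attached by the sum of the Whitehead products of longitudes and meridians.

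Restriction to the longitudes is therefore a map of cubes $R_J\to\prod_{i\in J}\Omega^d\Delta_J$, where $\Omega^d$ denotes the $d$-fold loop space. Its fiber over $(\lambda_i)$ is nonempty exactly when $\sum[\lambda_i,\iota_i]=0$, and it is then equivalent to $\Omega^{n-1}\Delta_J$. The fundamental group $\bigoplus_{i\in J}\pi_{d+1}\Delta_J$ of the base acts on the components of the fiber by adding the same sum of Whitehead products. The homotopy groups of the bases and of the fibers form cubes of projections. So passing to total fibers selects the summands killed by every projection, and these are the summands in the definition of $w_t$.
\end{proof}

By the Hilton--Milnor theorem, $A_K^t$ is a sum of groups $\pi_tS^{k(c-2)+1}$. There is one for each basic product of weight $k$ that involves all the letters of $K$. In particular, $A^t_K=0$ for $t\leq|K|(c-2)$.

\begin{proof}[Proof of Corollary~\ref{cor:meta}]
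The hypothesis says that $d\leq2c-5$, or equivalently $n-1\leq3c-6$. As $\G$ has no involutions, there are no $\UNil$ terms, and an admissible set either is a pair with trivial stabilizer or has $|I-I_0|\geq3$.

In the second case, \eqref{eq:Q} shows that $H_m(Q_I)=0$ unless $m+t\geq3c-5$. By \eqref{eq:T}, $H^k(T_I)=0$ for all $k\geq t$. So all layers of the tower for $\cB_I$ are connected, and their connectivity tends to infinity. Hence $\Br(I)$ is a point.

Let $I=\{1,2\}$ and $t\in\{d,d+1\}$. Then $A^t_I=0$. The groups $A^t_{\{i\}}=\pi_tS^{c-1}$ are stable and consist of suspensions. The target of $w_t$ is $[\iota_1,\iota_2]\circ\pi_{t+c-2}S^{2c-3}$. So $w_t$ is the map
\[
\pi^s_{t-c+1}\oplus\pi^s_{t-c+1}\longrightarrow\pi^s_{t-c+1},\qquad(\lambda_1,\lambda_2)\longmapsto\pm\lambda_1\pm\lambda_2 .
\]
By Proposition~\ref{prop:hae}, $\Br(I)\approx\pi^s_{d-c+1}=\pi^s_{2d+1-n}$.

Finally, $N_i$ is quasiconvex and has infinite index in $\G$. So some $\gamma\in\G$ of infinite order has both endpoints outside the limit set of $N_i$. The distance from $F_i$ to $\gamma^kF_i$ then tends to infinity. Hence there are infinitely many orbits of pairs.
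\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:milnor}]
Here $d=(r-1)(c-2)+1$ and $n-2=r(c-2)+1$. So $A_I^d=0$. The groups $A^d_{I-\{i\}}$ and $A_I^{n-2}$ are the multilinear parts of free Lie rings on $r-1$ and $r$ letters. They are free abelian of ranks $(r-2)!$ and $(r-1)!$. Iterated brackets generate, so $w_d$ is onto, and its kernel is free of rank
\[
r(r-2)!-(r-1)!=(r-2)!.
\]
Since $c\geq4$, the group $A_I^{n-1}$ is generated by the elements $[\lambda,\iota_i]\circ\eta=[\lambda\circ\eta,\iota_i]$, where $\eta$ is the suspended Hopf map. So $w_{d+1}$ is onto as well. Now apply Proposition~\ref{prop:hae} and Theorem~\ref{thm:main}.
\end{proof}

\section{Examples}\label{sec:ex}

Every admissible pair of dimensions occurs for a closed hyperbolic manifold, subject only to the usual parity condition on the codimension.

\begin{lem}
Let $p$ be a prime and let $0<d<n$, with $c=n-d$ even if $p$ is odd. There is a closed hyperbolic $n$-manifold with an isometry of order $p$ whose fixed set is nonempty and of pure dimension $d$.
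\end{lem}

\begin{proof}
Choose a totally real number field $k\neq\Q$ containing $\sigma:=2\cos(2\pi/p)$. Choose an integer $a\in k$ that is positive at exactly one real place. For odd $p$, let $q_0$ be the orthogonal sum of $c/2$ copies of $x^2-\sigma xy+y^2$, and let $g$ act on each by an integral rotation of order $p$. For $p=2$, let $q_0$ be a sum of $c$ squares, and let $g=-1$. Extend $g$ by the identity to an isometry of
\[
q:=q_0+u_1^2+\dots+u_d^2-av^2 .
\]
This form has signature $(n,1)$ at one place and is definite at the others. So its integral isometries preserving a sheet of the hyperboloid form a cocompact lattice in the isometry group of $\mathbb H^n$.

Let $\pi$ be a torsion-free principal congruence subgroup, of prime level $\mathfrak q$ not dividing $p$. Put $\G:=\pi\rtimes\langle g\rangle$. A nontrivial torsion element $\gamma\in\G$ has order $p$ and is congruent modulo $\mathfrak q$ to a generator of $\langle g\rangle$. The idempotent $\frac1p\sum_j\gamma^j$ has the same rank as its reduction, namely $d+1$. So $\gamma$ fixes a copy of $\mathbb H^d$. The action of $\langle g\rangle$ on $\mathbb H^n/\pi$ is as required.
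\end{proof}

When $(n,d,p)$ lies in the range of Hypothesis (A), Theorem~\ref{thm:main} applies to these groups. For $p$ odd and $n=31$, the values $d=15,17,19$ give countably infinite sums of copies of $\pi_0^s=\Z$, $\pi_4^s=0$ and $\pi_8^s=(\Z/2)^2$, respectively. For $c=4$ and $n=2r+3$, Corollary~\ref{cor:milnor} shows that linking of every order $r\geq3$ occurs.

\end{document}
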